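# Sudakov Behavior of Diffractive Parton Distribution Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Counting rules predict that a diffractive parton distribution behaves like a fixed power of $1-\beta$ when the detected parton takes a fraction $\beta\to1$ of the momentum lost by the hadron. We find what replaces this power when radiation is included to all orders, for a hadron of small size $1/M$. The quark and gluon distributions factor into a hard amplitude and a vacuum matrix element with scale $(1-\beta)M^2$. We calculate the evolution of this matrix element and sum the logarithms of $1-\beta$ to next-to-leading accuracy. The result is not a power of $1-\beta$ at any factorization scale. The double logarithms cancel in $F_2^{\rm diff}$, leaving an exponent that we check by an independent method.

## I. Introduction

Diffractive deeply inelastic scattering,

$$e+A\to e+A'+X, \tag{1}$$

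was first seen at HERA [1]. Its cross section is a convolution of ordinary hard cross sections with diffractive parton distributions [2,3], as Collins proved [4]. These distributions depend on the fraction $x_{\mathbb P}$ of its longitudinal momentum that the hadron loses, on the momentum transfer $t$, and on the share $\beta$ of the lost momentum that the parton carries.

Berera and Soper [2] studied the limit $\beta\to1$. They argued that at a moderate starting scale the distributions behave like $(1-\beta)^p$, with $0\lesssim p\lesssim1$ for gluons and $1\lesssim p\lesssim2$ for quarks. Hautmann, Kunszt and Soper [5] brought the problem under perturbative control by taking a hadron of small size. They found $p=0$ for both partons at nonzero transverse momentum transfer. At zero transfer, with an isotropic dipole amplitude, the constant terms vanish and the powers are 2 for gluons and 1 for quarks [6,7].

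All of these exponents come from graphs with one parton in the final state. The structure functions are now known at next-to-leading order in the dipole picture [8], and the evolution of the transverse-momentum-dependent gluon distribution has been studied [9]. To our knowledge, however, the logarithms of $1-\beta$ in the diffractive distributions have not been summed.

More is known about ordinary distributions near $x=1$ [10–12]. The closest work to ours is that of Ji, Ma and Yuan [12] on the pion. They identified a final-state jet of the kind that we meet below and introduced a vacuum matrix element of a quark field with Wilson lines. They left the summation of the logarithms open.

In this paper we carry out the summation for diffractive quark and gluon distributions. We derive a factorization formula for $\beta\to1$ and calculate the evolution of its long distance factor. The evolution kernel is of the type found by Lange and Neubert for $B$ mesons [13], and we solve it by the method of Refs. [14]. The main result, Eqs. (21) and (22), holds at any fixed $x_{\mathbb P}$ and $t$. We then give a partial result for the $(1-\beta)^1$ term of the quark distribution and apply the main result to $F_2^{\rm diff}$. Two appendices contain the one-loop calculation and the check.

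## II. Definitions and evolution equation

We write $k^\mu=(k^+,k^-,\mathbf k)$, with $k^2=2k^+k^--\mathbf k^2$. The null vectors $n=(0,1,\mathbf 0)$ and $\bar n=(1,0,\mathbf 0)$ satisfy $n\cdot k=k^+$ and $\bar n\cdot k=k^-$. The hadron moves in the plus direction and loses momentum $\Delta=P-P'$, with $\Delta^+=x_{\mathbb P}P^+$ and $\Delta^2=t$. We set $\tau=1-\beta$ and abbreviate

$$D_a(\beta,\mu)=\frac{df^{\rm diff}_{a/A}(\beta x_{\mathbb P},\mu;x_{\mathbb P},t)}{dx_{\mathbb P}\,dt}.$$

Let $[x,z]$ be the straight Wilson line from $z$ to $x$, and let $W=[\infty n,0]$. By translation invariance, the operator definitions of Ref. [2] are

$$\begin{aligned}
D_q&=\frac1{32\pi^2}\sum_X\delta(\tau\Delta^+-p_X^+)\,\overline{\mathcal M}\gamma^+\mathcal M, & \mathcal M&=\langle P',X|W\psi(0)|P\rangle,\\
D_g&=\frac1{16\pi^2\beta\Delta^+}\sum_X\delta(\tau\Delta^+-p_X^+)\,|\mathcal M^i|^2, & \mathcal M^i&=\langle P',X|WF^{+i}(0)|P\rangle .
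\end{aligned}\tag{2}$$

Spin sums and averages are implied, and the operators are renormalized in the $\overline{\rm MS}$ scheme.

The limit $\tau\to0$ corresponds to large $N$ in the moments

$$\tilde D_a(N,\mu)=\int_0^1d\beta\,\beta^{N-1}D_a\simeq\int_0^\infty d\tau\,e^{-N\tau}D_a. \tag{3}$$

These obey the DGLAP equation [2]. Up to terms suppressed by $1/N$, it is diagonal and linear in $\ln N$ to all orders [11]:

$$\frac{d\tilde D_a}{d\ln\mu^2}=-\left[\Gamma_a\ln\bar N-B_a\right]\tilde D_a,\qquad \bar N=Ne^{\gamma_E}. \tag{4}$$

To the order that we need,

$$\Gamma_a=\frac{C_a\alpha_s}{\pi}\Big(1+\frac{k_2\alpha_s}{2\pi}\Big),\qquad B_q=\frac{3C_F\alpha_s}{4\pi},\qquad B_g=\frac{\beta_0\alpha_s}{4\pi}. \tag{5}$$

Here $C_q=C_F$, $C_g=C_A$, $\beta_0=\frac{11}3C_A-\frac23n_f$ and $k_2=C_A(\frac{67}{18}-\frac{\pi^2}6)-\frac59n_f$.

We take the hadron to be small, with all its internal scales of order $M\gg\Lambda_{\rm QCD}$. The model of Ref. [5] is a definite example. There the hadron is a photon that couples only to a quark of mass $M$. We keep the heavy quark only in the loop attached to the hadron and treat the other quarks as massless. We hold $x_{\mathbb P}$ and $|t|\lesssim M^2$ fixed and consider

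$$\Lambda_{\rm QCD}^2\ll\tau M^2\ll M^2 .$$

## III. Factorization for $\beta\to1$

### A. One emitted parton

At lowest order, $X$ is a single gluon or antiquark with $q^+=\tau\Delta^+$. Define

$$\kappa^2=2\Delta^+q^-=\mathbf q^2/\tau . \tag{6}$$

As $\tau\to0$ at fixed $\kappa$, the detected parton has virtuality $t-\kappa^2$. The phase space is independent of $\tau$:

$$\int\frac{dq^-d^2\mathbf q}{(2\pi)^3\,2q^-}\,\delta\Big(\tau\Delta^+-\frac{\mathbf q^2}{2q^-}\Big)=\frac1{8\pi^2\Delta^+}\int\kappa\,d\kappa\int\frac{d\phi}{2\pi}.$$

Thus

$$D_a^{(0)}\to\sum\int_0^\infty\kappa\,d\kappa\,|A_a(\kappa)|^2, \tag{7}$$

where $A_a$ is the amplitude at $\mathbf q=0$, normalized by this equation. The unlabeled sum is over hadron spins and parton helicities.

The integral is dominated by $\kappa\sim M$. The emitted parton then has transverse momentum of order $\sqrt\tau M$ and moves almost parallel to the Wilson line. This second scale is the source of the logarithms.

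### B. Decomposition into hard and jet subgraphs

Choose a frame with $\Delta^+\sim M$. Every particle in $X$ has $k^+\le\tau\Delta^+$, so it is either soft or moving along $n$. Infrared power counting [15] leaves three kinds of lines.

1. A hard subgraph $H$ has virtualities of order $M^2$. It contains both hadron vertices, the operator vertex, and the first stretch of the Wilson line, of length $1/\Delta^+$.
2. A jet subgraph $J$ has momenta $k\sim M(\tau,1,\sqrt\tau)$. It contains the rest of the Wilson line, whose denominators $k^+$ are of order $\tau M$. We include in $J$ lines with still larger $k^-$, for which the approximations below also hold.
3. Soft lines have all components much smaller than $M$.

There is no jet along the hadron direction. Light partons of low virtuality reach the hadron only through the heavy quark loop. On their scale this loop is a local color singlet vertex made of field strengths, which costs powers of their momenta over $M$. This is where we use the small size of the hadron. It excludes the soft spectator region found for the pion [12], and it leaves no second jet with which $J$ could exchange Glauber gluons.

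Soft quarks, and soft gluons that end on $H$, are power suppressed. Soft gluons that end on $J$ couple through $A^+$ only. They are removed by multiplying each jet field by a soft Wilson line $Y$ along $n$ [16], which turns $W$ into $Y(\infty)WY^\dagger(0)$. The lines of $J$ leave $H$ in a color singlet state, so the factors of $Y$ at the origin cancel. Those at infinity cancel between the amplitude and its conjugate.

It remains to join $H$ to $J$. The line $W$ and the scalar polarized gluon field $A^-$ are of order $\tau^0$. Each physical parton field and each transverse derivative costs $\tau^{1/2}$, while $\partial^+$ and $A^+$ cost $\tau$. No gauge invariant operator can be built from $W$ and $A^-$ alone. Hence the leading term contains exactly one physical field $\varphi$. This is a definite helicity component of $\gamma^-\psi$ for quarks or of $F^{-i}$ for gluons. We normalize it by

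$$\langle q|\varphi(x)|0\rangle=(q^-)^{\nu/2}e^{iq\cdot x},\qquad \nu=1\ \text{(quark)},\quad \nu=2\ \text{(gluon)}.$$

Inside $H$ we may neglect the plus and transverse momenta of the jet lines, but not their minus momenta. Thus $H$ is local except along $\bar n$. The Ward identities collect the fields $A^-$ into a Wilson line in that direction, giving the operator

$$\mathcal O(s)=W\,[0,s\bar n]\,\varphi(s\bar n). \tag{8}$$

Up to power corrections, each amplitude in Eq. (2) becomes

$$\mathcal M\simeq\sum\int ds\,h(s)\,\langle X|\mathcal O(s)|0\rangle , \tag{9}$$

with $h$ independent of $\tau$ and $X$. Taking $X$ to be one parton shows that $A_a(\kappa)$ is proportional to $(q^-)^{\nu/2}\int ds\,h(s)e^{iq^-s}$. We use this relation to define $A_a(\kappa,\mu)$ to all orders. Only $q^->0$ occurs, since the jet lines leave $H$ in the forward direction.

### C. Structure of the distribution

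Insert Eq. (9) into Eq. (2) and take moments. The factor $\exp(-Np_X^+/\Delta^+)$ translates $\mathcal O^\dagger$ along $n$ by $y=-iN/\Delta^+$. We can then sum over $X$, and the two infinite Wilson lines combine into a finite segment. The result involves the vacuum expectation value

$$G=\mathcal N\,\langle0|\varphi^\dagger(yn+s'\bar n)\,[yn+s'\bar n,yn]\,[yn,0]\,[0,s\bar n]\,\varphi(s\bar n)|0\rangle . \tag{10}$$

We choose $\mathcal N=8\pi^2N(2\Delta^+)^\nu/d_a$, where $d_a$ is the number of colors of the parton. Rotations about the $z$ axis make $G$ diagonal in helicity, and parity makes it independent of helicity.

Continue to $s=2i\Delta^+u$ and $s'=-2i\Delta^+u'$, with $u,u'>0$. Then $e^{iq^-s}=e^{-u\kappa^2}$. We define the endpoint function $S_a$ by

$$G(u,u')=\int\kappa\,d\kappa\,\kappa'd\kappa'\,(\kappa\kappa')^\nu e^{-u\kappa^2-u'\kappa'^2}S_a(\kappa',\kappa;N,\mu). \tag{11}$$

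At lowest order, $S_a=\delta(\kappa-\kappa')/\kappa$. Comparing with Eq. (7) to fix the normalization, we obtain

$$\tilde D_a(N,\mu)\simeq\frac1N\sum\int\kappa\,d\kappa\,\kappa'd\kappa'\,A_a^*(\kappa',\mu)\,S_a(\kappa',\kappa;N,\mu)\,A_a(\kappa,\mu). \tag{12}$$

The dependence on the hadron, $x_{\mathbb P}$ and $t$ is all in $A_a$. The dependence on $N$, apart from the factor $1/N$, is all in $S_a$.

Boost invariance implies that $G$ is $N^{\nu+1}$ times a function of $uN$, $u'N$ and $\mu$. Therefore $\kappa^2S_a$ depends only on $\kappa'/\kappa$, $\kappa^2/(N\mu^2)$ and $\alpha_s(\mu)$. It has no large logarithms at $\mu^2\sim M^2/N$.

This derivation has the standing of the usual derivations of threshold factorization. We have identified the leading regions by power counting and reduced them by gauge invariance, but we have not constructed subtractions graph by graph. We verify in Sec. V A that the integrals converge at the order required, and we test the outcome independently in Appendix B.

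## IV. The endpoint function

### A. Renormalization

The two fields in Eq. (10) are at spacelike separation, $-x^2=4N(u+u')$. Each end of the operator is therefore renormalized separately. We calculate the one-loop divergences in Appendix A and find

$$\frac{dG}{d\ln\mu^2}=-\Big[\frac{\Gamma_a}2\big(\mathcal H_u+\mathcal H_{u'}\big)-B_a\Big]G, \tag{13}$$

where

$$\mathcal H_u\,g(u)=\ln\!\big(\mu^2uNe^{2\gamma_E}\big)\,g(u)+\int_0^1\frac{d\alpha}{1-\alpha}\big[g(u)-\alpha^\nu g(\alpha u)\big]. \tag{14}$$

The integral is the same as in the heavy-light kernels [13,14]. The logarithm differs because our Wilson line is a finite lightlike segment.

We also need the coefficient of the logarithm at two loops. Since $A_a$ is independent of $N$, Eqs. (4) and (12) require the $N$ dependence of the anomalous dimension of $G$ to be exactly $-\Gamma_a\ln N$. By boost invariance and dimensional analysis, $N$ can enter at each end only through $\mu^2uN$ or $\mu^2u'N$. Hence Eq. (13) holds with the full $\Gamma_a$, up to a kernel of order $\alpha_s^2$ that depends on neither $N$ nor $\mu$ explicitly. This agrees with the known renormalization of lightlike cusps [11,17]. The omitted kernel produces terms $\alpha_s(\alpha_s\ln N)^m$, which are beyond our accuracy.

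### B. Diagonalization

Following Refs. [14], we take a Hankel transform of order $\nu$,

$$\tilde A_a(b)=\int_0^\infty\kappa\,d\kappa\,J_\nu(\kappa b)\,A_a(\kappa), \tag{15}$$

and likewise in both arguments of $S_a$. The transform is unitary. Equation (12) keeps its form, and $\tilde S_a=\delta(b-b')/b$ at lowest order. Equation (11) becomes an expansion of $G$ in the functions

$$g_b(u)=\int\kappa\,d\kappa\,\kappa^\nu e^{-u\kappa^2}J_\nu(\kappa b)=\frac{b^\nu}{(2u)^{\nu+1}}\,e^{-b^2/4u}.$$

With the substitution $\alpha=1/(1+w)$, the integral in Eq. (14) multiplies $g_b$ by

$$\int_0^\infty\frac{dw}w\Big[\frac1{1+w}-e^{-wb^2/4u}\Big]=\ln\frac{b^2}{4u}+\gamma_E .$$

The dependence on $u$ cancels against the first term of Eq. (14), so

$$\mathcal H_u\,g_b=\ln\frac{\mu^2\bar N}{\mu_b^2}\;g_b,\qquad \mu_b=\frac{2e^{-\gamma_E}}b . \tag{16}$$

The evolution is now multiplicative:

$$\frac{d\tilde S_a(b',b)}{d\ln\mu^2}=-\Big[\Gamma_a\ln\frac{\mu^2\bar N}{\mu_b\,\mu_{b'}}-B_a\Big]\tilde S_a(b',b). \tag{17}$$

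## V. Gluon and quark distributions for $\beta\to1$

### A. The hard amplitude

We need $A_a$ only at lowest order. For small $x_{\mathbb P}$ it follows from Eqs. (7)–(12) of Ref. [5], which in our notation read

$$\begin{aligned}
D_a^{(0)}&=\frac{g^4c_a}{512\pi^3\beta\tau x_{\mathbb P}^2}\sum_{\varepsilon,\varepsilon'}\int\frac{d^2\mathbf q}{(2\pi)^2}\,{\rm Tr}\,R^\dagger R,\\
R&=\int\frac{d^2\boldsymbol\ell}{(2\pi)^2}\,w(\boldsymbol\ell)\big[\psi_a(\mathbf q)-\psi_a(\mathbf q+\boldsymbol\ell)+\psi_a(\mathbf q-\boldsymbol\Delta)-\psi_a(\mathbf q-\boldsymbol\Delta-\boldsymbol\ell)\big],\\
\psi_q(\mathbf p)&=\frac{\sqrt{\beta\tau\mathbf q^2}\;\mathbf p\cdot\boldsymbol\sigma}{\beta\mathbf q^2+\tau\mathbf p^2},\qquad
\psi_g^{ij}(\mathbf p)=\frac{\beta\mathbf q^2\delta^{ij}+2\tau p^ip^j}{\beta\mathbf q^2+\tau\mathbf p^2}.
\end{aligned}\tag{18}$$

Here $c_q=C_F^2N_c$, $c_g=C_A^2(N_c^2-1)$, and $\varepsilon,\varepsilon'$ are the hadron polarizations. The weight is $w=L/[\boldsymbol\ell^2(\boldsymbol\Delta+\boldsymbol\ell)^2]$, where $L$ is the impact factor in Eq. (13) of Ref. [5]. It vanishes linearly at $\boldsymbol\ell=0$ and $\boldsymbol\ell=-\boldsymbol\Delta$, and grows logarithmically at large $\ell$. For $\boldsymbol\Delta\neq0$, the weight is thus absolutely integrable.

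Put $\mathbf q^2=\tau\kappa^2$ and let $\tau\to0$. The trace part of $\psi_g$ cancels in $R$. For either parton, the trace in Eq. (18) becomes a sum over two helicities, and

$$A_a^\pm=\frac{g^2\sqrt{c_a}}{32\pi^2x_{\mathbb P}}\int\frac{d^2\boldsymbol\ell}{(2\pi)^2}\,w(\boldsymbol\ell)\big[\chi(-\boldsymbol\Delta)-\chi(\boldsymbol\ell)-\chi(-\boldsymbol\Delta-\boldsymbol\ell)\big], \tag{19}$$

with $\chi(\mathbf p)=\kappa^{2-\nu}(p^1\pm ip^2)^\nu/(\kappa^2+\mathbf p^2)$. The transform $\tilde A_a^\pm$ is given by the same formula with $\chi$ replaced by

$$\tilde\chi_q=e^{\pm i\phi_p}\,p^2K_1(pb),\qquad \tilde\chi_g=e^{\pm2i\phi_p}\Big[\frac2{b^2}-p^2K_2(pb)\Big], \tag{20}$$

where $p$ and $\phi_p$ are the length and azimuth of $\mathbf p$.

Both functions are bounded by a constant over $b^2$, so $\tilde A_a=O(1/b^2)$ at large $b$. For small $b$, we use $|\tilde\chi_g|\le\min(p^2/2,\,2/b^2)$. In the quark case the term $(p^1\pm ip^2)/b$ cancels in Eq. (19), and the remainder is bounded by $\min(p^2,\,p/b)$. In both cases $\tilde A_a=O(\ln^2b)$. Hence $\int b\,db\,|\tilde A_a|^2\ln^m b$ converges for every $m$. Neither end of the integral supplies further logarithms of $N$.

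### B. Result

Evaluate Eq. (12) at a scale $\mu_h\sim M$, where $\tilde A_a$ has no large logarithms of $N$. Take $\tilde S_a=\delta(b-b')/b$ at the scale $\mu_h/\sqrt{\bar N}$ and evolve it to $\mu_h$ with Eq. (17). Then evolve $\tilde D_a$ from $\mu_h$ to $\mu$ with Eq. (4).

The derivative of the resulting exponent with respect to $\ln\mu_h^2$ is

$$\big[\Gamma_a(\mu_h)-\Gamma_a(\mu_h/\sqrt{\bar N})\big]\ln(\mu_h^2/\mu_b^2)+B_a(\mu_h/\sqrt{\bar N}),$$

where the arguments indicate the scale of $\alpha_s$. This is of order $\alpha_s$ at fixed $\alpha_s\ln N$, so we may set $\mu_h=\mu_b$. We obtain

$$\boxed{\;\tilde D_a(N,\mu)=\frac1N\sum\int_0^\infty b\,db\,|\tilde A_a(b)|^2\,e^{-E_a(b,N,\mu)}\;} \tag{21}$$

with

$$E_a=\int_{\mu_b^2/\bar N}^{\mu_b^2}\frac{dk^2}{k^2}\Big[\Gamma_a(k)\ln\frac{k^2\bar N}{\mu_b^2}-B_a(k)\Big]+\int_{\mu_b^2}^{\mu^2}\frac{dk^2}{k^2}\big[\Gamma_a(k)\ln\bar N-B_a(k)\big]. \tag{22}$$

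The corrections to $\ln(N\tilde D_a)$ have the form $\alpha_s^r\ln^mN$ with $m\le r+1$. Equation (21) gives all the terms with $m=r+1$ and $m=r$.

The second integral in Eq. (22) is ordinary evolution. The first is absent if one starts that evolution from a lowest order distribution. With two-loop running, $\alpha_s=\alpha_s(\mu_b)$ and $\lambda=\beta_0\alpha_s\ln\bar N/4\pi$, it equals

$$\begin{aligned}
&\frac{16\pi C_a}{\beta_0^2\alpha_s}\big[\lambda+(1-\lambda)\ln(1-\lambda)\big]-\frac{8C_ak_2}{\beta_0^2}\big[\lambda+\ln(1-\lambda)\big]\\
&\quad+\frac{4C_a\beta_1}{\beta_0^3}\Big[\lambda+\ln(1-\lambda)+\tfrac12\ln^2(1-\lambda)\Big]+\frac{4\pi B_a}{\beta_0\alpha_s}\ln(1-\lambda),
\end{aligned}\tag{23}$$

where $\beta_1=\frac{34}3C_A^2-\frac{10}3C_An_f-2C_Fn_f$.

To return to $\beta$, expand $E_a$ about $\bar N=1/\tau$. Its second derivative in $\ln N$ is of order $\alpha_s$ and can be dropped. Its first derivative is

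$$p_a=\int_{\tau\mu_b^2}^{\mu^2}\frac{dk^2}{k^2}\,\Gamma_a(k)-B_a(\sqrt\tau\mu_b)=\frac{4C_a}{\beta_0}\ln\frac{\alpha_s(\sqrt\tau\,\mu_b)}{\alpha_s(\mu)}+O(\alpha_s). \tag{24}$$

Since $N^{-1-p}$ is the transform of $\tau^p/\Gamma(1+p)$, we find

$$D_a(\beta,\mu)=\sum\int_0^\infty b\,db\,|\tilde A_a(b)|^2\,\frac{e^{-\gamma_Ep_a}}{\Gamma(1+p_a)}\;e^{-E_a}\Big|_{\bar N=1/(1-\beta)} . \tag{25}$$

These formulas describe the leading power of $1-\beta$, order by order in $\alpha_s$. In numerical use, the $b$ integral must be cut off where $\sqrt\tau\mu_b$ approaches $\Lambda_{\rm QCD}$. By the bound of Sec. V A, the excluded region has relative weight at most of order $\Lambda_{\rm QCD}^2/(\tau M^2)$. Power suppressed terms, including quark-gluon mixing, must be added once $p_g$ becomes of order one.

### C. Comparison with the counting rules

At fixed coupling, the factor in Eq. (25) is

$$e^{-E_a}=\Big(\frac{\mu^2}{\tau\mu_b^2}\Big)^{B_a}\,\tau^{\,\Gamma_a\ln(\mu^2/\mu_b^2)}\,\exp\Big[-\frac{\Gamma_a}2\ln^2\tau\Big]. \tag{26}$$

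The constant found at lowest order is therefore suppressed by a double logarithm, even at $\mu\sim M$. Its coefficient is half of that for the distribution of a quark in a massive quark, where the low scale is $\tau M$ [11].

The local exponent $d\ln D_a/d\ln(1-\beta)$ is the average of $p_a$ over $b$, up to terms of order $\alpha_s$. Equation (24) shows that the counting rule $p=0$ holds at $\mu^2\sim(1-\beta)M^2$, a scale that moves with $\beta$. As an illustration, take $n_f=4$ and a ratio of couplings equal to 2. Then $p_g\approx1.0$ and $p_q\approx0.44$.

No choice of a fixed starting scale restores a pure power. To see this, differentiate Eq. (21) twice, using its integrand as the weight for averages:

$$\frac{\partial^2\ln\tilde D_a}{\partial(\ln N)^2}=-\Big\langle\frac{\partial p_a}{\partial\ln N}\Big\rangle+\langle p_a^2\rangle-\langle p_a\rangle^2 .$$

The variation of $p_a$ with $\ln b$ is of order $\alpha_s$, so its variance is of order $\alpha_s^2$. Thus

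$$\frac{\partial^2\ln\tilde D_a}{\partial(\ln N)^2}=-\frac{C_a}\pi\,\alpha_s\big(M/\sqrt N\big)+O(\alpha_s^2). \tag{27}$$

By Eq. (4), the left side is independent of $\mu$. It would vanish at large $N$ for any distribution proportional to $(1-\beta)^p$. The right side depends on the hadron, $x_{\mathbb P}$ and $t$ only through the scale of the coupling.

The other value allowed for gluons in Ref. [2], $p=1$, belongs to a different regime. Giving the emitted gluon an effective mass $m$ restricts Eq. (7) to $\kappa^2>m^2/\tau$. Since $A_g$ falls like $1/\kappa^2$ up to logarithms, the result is proportional to $\tau$ for $\tau M^2\ll m^2$. This is a model for $S_g$ at nonperturbative scales, which our calculation does not test.

## VI. Quark distribution at zero transverse momentum transfer

Suppose that $\boldsymbol\Delta=0$ and that the hadron keeps its helicity. For a given chirality, $\gamma^+\psi$ and $\gamma^-\psi$ carry opposite angular momentum about the $z$ axis. Massless perturbation theory conserves chirality, so $A_q$ vanishes to all orders. The one-antiquark amplitude then begins as $\sqrt\tau\,A'(\kappa)$, which gives the $(1-\beta)^1$ law of Refs. [6,7].

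Lorentz invariance determines the evolution of the corresponding operator. A similar use of Lorentz symmetry for higher twist kernels appears in Ref. [18]. Consider the null rotation

$$n\to n,\qquad \bar n\to\bar n+\mathbf v+\tfrac12\mathbf v^2n .$$

It leaves $W$ and all plus momenta unchanged. Choose the phases of the antiquark states so that $\langle q|\gamma^+\psi|0\rangle$ is independent of the azimuth $\phi$ of $\mathbf q$. Then $A'$ is independent of $\phi$ as well.

Let $\mathcal O_b$ be the superposition of the operators $\mathcal O(s)$ whose matrix element is $e^{i\phi}J_1(\kappa b)$, where $\kappa^2=\Delta^+\mathbf q^2/q^+$. For the other chirality, conjugate the phases. The rotated operator has the same matrix element with $\mathbf q$ replaced by $\mathbf q-q^+\mathbf v$. It is renormalized exactly as $\mathcal O_b$ is, and so is its derivative with respect to $v^1+iv^2$. At $\mathbf v=0$ this derivative has matrix element

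$$-\tfrac12\,b\sqrt{q^+\Delta^+}\;J_0(\kappa b).$$

These operators reproduce the amplitude $\sqrt\tau A'$, with coefficient $\tilde A'(b)=\int\kappa\,d\kappa\,J_0(\kappa b)A'(\kappa)$. Repeating the steps of Sec. V B gives

$$\tilde D_q(N,\mu)=\frac1{N^2}\sum\int_0^\infty b\,db\,|\tilde A'(b)|^2\,e^{-E_q(b,N,\mu)}+\cdots . \tag{28}$$

The exponent of the term shown is $1+p_q$.

Here our result is incomplete. The dots stand for operators containing both an antiquark and a gluon field strength, which are of the same order in $\tau$. They start at relative order $\alpha_s$, but we have not calculated them, and such terms can carry additional logarithms [19]. One example is the contribution from $g\to q\bar q$ noted in Ref. [2]. We have also not treated the $(1-\beta)^2$ term of the gluon distribution, which is the leading term only when $A_g$ vanishes.

## VII. Diffractive deeply inelastic scattering for $\beta\to1$

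We return to the case $A_q\ne0$ and take $\tau Q^2\gg M^2$. At large $N$, the moments of $dF_2^{\rm diff}/dx_{\mathbb P}dt$ are $x_{\mathbb P}\sum_qe_q^2\,\hat F(N)\tilde D_q(N,Q)$, summed over quarks and antiquarks. To next-to-leading logarithmic accuracy, the $\overline{\rm MS}$ coefficient function is [20]

$$\ln\hat F(N)=\int_{1/\bar N}^1\frac{d\rho}\rho\Big[\int_{\rho Q^2}^{Q^2}\frac{dk^2}{k^2}\,\Gamma_q(k)+B_q(\sqrt\rho\,Q)\Big]. \tag{29}$$

Interchanging the order of integration puts Eq. (22) in a similar form:

$$E_q=\int_{1/\bar N}^1\frac{d\rho}\rho\Big[\int_{\rho\mu_b^2}^{Q^2}\frac{dk^2}{k^2}\,\Gamma_q(k)-B_q(\sqrt\rho\,\mu_b)\Big]-\int_{\mu_b^2}^{Q^2}\frac{dk^2}{k^2}\,B_q(k).$$

The moments of the structure function are therefore

$$\frac{x_{\mathbb P}}N\sum_qe_q^2\sum\int b\,db\,|\tilde A_q(b)|^2\exp\Big[\int_{\mu_b^2}^{Q^2}\frac{dk^2}{k^2}B_q(k)-\int_{1/\bar N}^1\frac{d\rho}\rho\,\mathcal P(\rho)\Big], \tag{30}$$

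where

$$\mathcal P(\rho)=\int_{\rho\mu_b^2}^{\rho Q^2}\frac{dk^2}{k^2}\,\Gamma_q(k)-B_q(\sqrt\rho\,Q)-B_q(\sqrt\rho\,\mu_b). \tag{31}$$

At fixed coupling $\mathcal P$ is independent of $\rho$, so the double logarithms cancel. Each value of $b$ then contributes a pure power $(1-\beta)^{\mathcal P}$, with

$$\mathcal P=\frac{C_F\alpha_s}\pi\Big[\ln\frac{Q^2}{\mu_b^2}-\frac32\Big]+O(\alpha_s^2). \tag{32}$$

Appendix B obtains this exponent without using diffractive parton distributions.

## VIII. Conclusion

For a small hadron, the behavior of the diffractive parton distributions near $\beta=1$ is calculable to all orders. One needs only the lowest order amplitude, which Eqs. (19) and (20) give explicitly at small $x_{\mathbb P}$. The fixed exponent of the counting rules is replaced by the running exponent (24), and the departure from a power is given by Eq. (27).

This has a consequence for calculations of $F_2^{\rm diff}$. Suppose that one evolves a lowest order distribution from a fixed scale and convolutes it with a higher order coefficient function. The result contains a double logarithm from Eq. (29) that the true structure function does not have. The first integral in Eq. (22) removes it.

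For a proton at HERA, the scale $M$ is probably near 1 GeV, and the window $\Lambda_{\rm QCD}^2\ll(1-\beta)M^2\ll M^2$ is narrow at best. Our formulas are then only a guide to parameterization. The behavior at still larger $\beta$ requires nonperturbative information, and the calculation of Sec. VI remains to be completed.

## Appendix A: The one-loop kernel

We use background Feynman gauge in $4-2\epsilon$ dimensions, with $\nabla_\mu=\partial_\mu-igA_\mu$. Denote the quantum fields by $\mathcal A_\mu$ and $\Psi$, and put $\hat a=C_a\alpha_s/\pi$. Near the light cone, the propagators are [21]

$$\begin{aligned}
\langle\mathcal A_\mu(x)\mathcal A_\nu(z)\rangle&=-g_{\mu\nu}\mathcal D_0\,[x,z]-2ig\,\mathcal D_1\int_0^1d\alpha\,F_{\mu\nu}(z_\alpha)+\cdots,\\
\langle\Psi(x)\mathcal A^b_\mu(z)\rangle&=-igT^b\,\gamma\!\cdot\!\partial_x\Big[\mathcal D_1\int_0^1d\alpha\,\gamma_\mu\psi(z_\alpha)\Big]+\cdots .
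\end{aligned}\tag{A1}$$

Here $z_\alpha=\alpha x+(1-\alpha)z$, gauge links are implied, and

$$\mathcal D_0=\frac{\Gamma(1-\epsilon)}{4\pi^{2-\epsilon}}\big[-(x-z)^2\big]^{\epsilon-1}.$$

The function $\mathcal D_1$ is logarithmic in $(x-z)^2$. On the light cone it has the ultraviolet pole $1/(16\pi^2\epsilon)$. The omitted terms give no poles below. In the gluon graphs, the color factor is $(T^b)_{ac}(T^d)_{cb}=-C_A\delta^{ad}$.

A gluon with both ends on one segment, or joining the two segments along $\bar n$, gives no pole because $n^2=\bar n^2=0$. A line from one field to the opposite end of the operator spans a nonzero distance and is finite. It remains to consider the graphs at one end, $x=s\bar n$. We write $\varphi(s)$ for $\varphi(s\bar n)$.

*(i) The cusp.* A gluon joining the points $r\bar n$ and $\lambda n$ has $-(x-z)^2=2r\lambda$. It multiplies the operator by

$$-g^2C_a\int_0^sdr\int_0^yd\lambda\,\mathcal D_0=-\frac{\hat a}{2\epsilon^2}\big(\mu^2uNe^{2\gamma_E}\big)^\epsilon\big[1+O(\epsilon^2)\big], \tag{A2}$$

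where we used $sy=2uN$. Subtraction leaves $-\frac14\hat a\ln^2(\mu^2uNe^{2\gamma_E})$. Its derivative with respect to $\ln\mu^2$ is the logarithmic term of Eqs. (13) and (14). The finite lengths of the segments cut off the infrared, and there is no rapidity divergence.

*(ii) From the field to the segment along $\bar n$.* The segment supplies $-ig\int_0^sdr\,\mathcal A^-(r\bar n)$. For the quark, use $\gamma^-(\gamma\cdot\partial)\gamma^-=2\partial^-\gamma^-$. For the gluon, use $\delta F^{-i}=\nabla^-\mathcal A^i-\nabla^i\mathcal A^-$ and $\langle\mathcal A^-\mathcal A^-\rangle=0$. Both give

$$-2g^2C_a\mathcal D_1\int_0^sdr\int_0^1d\alpha\,\alpha\,\varphi'\big(\alpha s+(1-\alpha)r\big)=-\frac{\hat a}{2\epsilon}\int_0^1\frac{\alpha\,d\alpha}{1-\alpha}\big[\varphi(s)-\varphi(\alpha s)\big]. \tag{A3}$$

*(iii) From the field to the segment along $n$.* This segment supplies $ig\int_0^yd\lambda\,\mathcal A^+(\lambda n)$. A pole requires a $1/\lambda$ singularity. For the quark, the only such term contains $\gamma^-(s\gamma^--\lambda\gamma^+)\gamma^+=0$. For the gluon, it comes from $\nabla^i$ acting on the link in Eq. (A1). As $\lambda\to0$,

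$$\nabla^i[x,z]\to-igs\int_0^1d\alpha\,\alpha\,F^{-i}(\alpha s\bar n).$$

The pole is

$$-g^2C_A\int_0d\lambda\,s\,\mathcal D_0\int_0^1d\alpha\,\alpha\,\varphi(\alpha s)=-\frac{\hat a}{2\epsilon}\int_0^1d\alpha\,\alpha\,\varphi(\alpha s). \tag{A4}$$

*(iv) The quadratic term in $F^{-i}$.* Contracting $gf^{abc}\mathcal A^{-b}\mathcal A^{ic}$ gives

$$-2g^2C_A\mathcal D_1\,\varphi(s)=-\frac{\hat a}{2\epsilon}\,\varphi(s). \tag{A5}$$

Each single pole contributes its residue to $d/d\ln\mu^2$. For the gluon, Eqs. (A3)–(A5) add to

$$-\frac{\hat a}2\int_0^1\frac{d\alpha}{1-\alpha}\big[\varphi(s)-\alpha^2\varphi(\alpha s)\big].$$

In this gauge $gF$ is not renormalized, so the field itself contributes $\beta_0\alpha_s/8\pi=B_g/2$.

For the quark, Eq. (A3) gives

$$-\frac{\hat a}2\int_0^1\frac{d\alpha}{1-\alpha}\big[\varphi(s)-\alpha\varphi(\alpha s)\big]+\frac{\hat a}2\,\varphi(s).$$

The field renormalization adds $-\hat a/8$, so the constant is $3\hat a/8=B_q/2$. Adding the two ends yields Eq. (13).

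## Appendix B: A check

We recalculate Eq. (32) with the limits in the opposite order. At leading twist the mass of the diffractive system is $M_X^2\simeq\tau Q^2$. We now let $M_X\to0$ first and take $Q\gg M$ afterward.

In the first limit the system is a collinear quark-antiquark pair, as in a hard exclusive process [10]. Two-gluon exchange makes it odd under charge conjugation, so it does not mix with two gluons. Let $T(z)$ be the lowest order amplitude, where $z$ is the momentum fraction of the antiquark. Expand $T=\sum_jT_je_j$ in the orthonormal functions

$$e_j(z)=\Big[\frac{4(2j+3)\,z(1-z)}{(j+1)(j+2)}\Big]^{1/2}C_j^{3/2}(1-2z).$$

These are the matrix elements of twist-two operators $O_j$. At one loop they obey $dO_j/d\ln\mu^2=-\gamma_jO_j$, with [10]

$$\gamma_j=\frac{C_F\alpha_s}{2\pi}\Big[2\sum_{k=1}^{j+1}\frac1k-\frac32-\frac1{(j+1)(j+2)}\Big]. \tag{B1}$$

Summing over $X$ gives the spectral function of two such operators, whose only scale is $M_X$. The renormalization group fixes its logarithm. To order $\alpha_s$, the cross section is proportional to

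$$\sum_j|T_j|^2\big[1+2\gamma_j\ln M_X^2\big]+\text{terms independent of }M_X. \tag{B2}$$

For $Q\gg M$, the leading twist part of $T$ is concentrated near $z=0$ and $z=1$. Near $z=0$ we have $\kappa^2=zQ^2$ and $T\propto A_q(\kappa)$. The relevant $j$ are large, and the Mehler–Heine formula gives

$$e_j(z)\simeq\sqrt{2j}\;J_1(2j\sqrt z).$$

Thus $T_j\propto\sqrt j\,\tilde A_q(b)$ with $b=2j/Q$, and the sum over $j$ becomes $\int b\,db\,|\tilde A_q(b)|^2$. The region near $z=1$ supplies the antiquark distribution. Its amplitude enters with a factor $(-1)^j$, so the interference drops out of the sum.

Finally, at $j=Qb/2\gg1$,

$$2\gamma_j\simeq\frac{C_F\alpha_s}\pi\Big[\ln\big(j^2e^{2\gamma_E}\big)-\frac32\Big]=\frac{C_F\alpha_s}\pi\Big[\ln\frac{Q^2}{\mu_b^2}-\frac32\Big]. \tag{B3}$$

This is Eq. (32) at every $b$. The comparison confirms the absence of a double logarithm, the order of the Hankel transform, the factor $2e^{-\gamma_E}$ in $\mu_b$, and the constant $3/2$.
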